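\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\tp}{^{\mathsf T}}

\title{Diffusion coefficient matrix for multiple conserved charges: exact summation of the Kubo ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The coupled diffusion of several conserved charges is described by a matrix whose elements obey Kubo relations. At one loop these relations reduce to the relaxation time approximation, but ladder diagrams contribute at the same order in the coupling. We solve the ladder equation exactly for a classical gas of massless particles with any number of species, charges and binary reactions, at arbitrary chemical potentials. For scale invariant amplitudes with any integrable angular dependence, we obtain the complete spectrum of the collision operator and the diffusion matrix in closed form, also in a magnetic field. The thermal conductivity and the shear viscosity obey a relation independent of all couplings. Power-law cross sections and quantum statistics are treated by convergent series. For two interacting charged scalar fields, the ladder multiplies the one-loop diffusion matrix by $3/2$ at zero density. At finite density the enhancement is unbounded, and we show that this remains true for massive fields with Bose statistics.
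}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Hot and dense strongly interacting matter carries baryon number, electric charge and strangeness. A single particle may carry several of these charges, so a gradient of one chemical potential drives currents of all of them. Hydrodynamic descriptions of low energy heavy-ion collisions therefore need a matrix $\kappa_{AB}$ of diffusion coefficients. This matrix has been computed with truncated Chapman--Enskog expansions~\cite{Greif,Fotakis} and, more often, in the relaxation time approximation (RTA)~\cite{Fotakis,Das,Sahu}.

Dey, Jaiswal and Mishra~\cite{DJM} derived the Kubo relations for $\kappa_{AB}$ and evaluated them for two interacting complex scalar fields. They factorized the current correlator into two dressed propagators and recovered the RTA, with relaxation times fixed by the thermal widths. However, as Jeon showed for the viscosities~\cite{Jeon}, ladder diagrams with any number of rungs are as large as this one-loop term. Summing them amounts to inverting the linearized Boltzmann collision operator~\cite{Jeon,JeonYaffe}. The inversion is normally done numerically with a finite basis~\cite{AMY}. Danhoni and Moore have recently obtained the leading order flavor diffusion matrix of dense QCD in this way~\cite{DanhoniMoore}.

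Exact inversions are rare. The non-relativistic example is the gas of Maxwell molecules~\cite{WCU}, for which relativistic analogues were proposed in Refs.~\cite{Israel,Polak}. The result closest to ours is that of Denicol and Noronha~\cite{DN}, which builds on Ref.~\cite{Mullins}. They diagonalized the collision operator for one massless classical species with a constant amplitude, and found its shear viscosity and particle diffusion coefficient. For one species of hard spheres, Ref.~\cite{WAM} gives the collision matrices analytically and obtains the diffusion coefficient from them numerically. Exact solutions are also known for homogeneous and isotropic mixtures~\cite{Wei}, where there is no diffusion current, and for a model of coupled particle and energy diffusion~\cite{Gavassino}. We are not aware of an exact diffusion matrix for a relativistic mixture with the full collision operator.

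In the present work we obtain this matrix, Eq.~\eqref{main}, for every massless classical mixture with integrable scale invariant squared amplitudes. The reactions may be elastic or inelastic, and the chemical potentials are arbitrary. We use the idea behind the solution for Maxwell molecules, namely that the collision operator does not raise the degree of a polynomial. We then extend the solution to a magnetic field, to power-law cross sections and to quantum statistics. For the model of Ref.~\cite{DJM} we find the cross-diffusion coefficient explicitly, and show that the one-loop formula can miss it by an arbitrarily large factor.

Section~\ref{sec:kubo} states the leading order form of the Kubo relations. Section~\ref{sec:exact} gives the exact solution and its extensions. Section~\ref{sec:toy} treats the two scalar fields, and Sec.~\ref{sec:summary} contains a summary. The longer derivations are in the appendices.

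Units are such that $\hbar=c=k_B=1$, and the metric has signature $(+,-,-,-)$. We work in the fluid rest frame and write $P=(E,\pv)$ and $p=|\pv|$. For a symmetric matrix or operator $M$, the symbol $M^{+}$ denotes its inverse on the complement of its kernel.

\section{Ladder resummation and Kubo relations}
\label{sec:kubo}

Let $i,j,k,l$ label finitely many species, with antiparticles and internal states counted separately. Species $i$ has charges $q_{iA}$ and fugacity $z_i=\exp\sum_A q_{iA}\alpha_A$, where $\alpha_A=\mu_A/T$. Its equilibrium distribution is
\begin{equation}
f_i=z_ie^{-E/T}F_i,\qquad F_i=1+\theta_if_i=\frac{1}{1-\theta_iz_ie^{-E/T}},
\end{equation}
with $\theta_i=1,-1,0$ for Bose, Fermi and classical statistics. We denote the charge densities by $n_A$ and the enthalpy density by $h$. The diffusion current $\bm{\mathcal J}_A$ is the charge current minus $n_A/h$ times the energy current. It obeys $\bm{\mathcal J}_A=-\sum_B\kappa_{AB}\bm\nabla\alpha_B$, and $\kappa_{AB}$ is the space-time integral of the Kubo--Mori correlator of two such currents. The one-loop result of Ref.~\cite{DJM} is
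\begin{equation}
\kappa^{\rm 1\,loop}_{AB}=\frac13\sum_i\int\!\frac{d^3\pv}{(2\pi)^3}\,\frac{p^2f_iF_i}{2\Gamma_iE^2}
\Big(q_{iA}-\frac{n_AE}{h}\Big)\Big(q_{iB}-\frac{n_BE}{h}\Big),
\label{oneloop}
\end{equation}
where $\Gamma_i(p)$ is the thermal width.

We take as our starting point the standard equivalence between the sum of ladders and the linearized Boltzmann equation~\cite{Jeon,JeonYaffe}, and we do not rederive it. We use its variational form~\cite{AMY,DanhoniMoore}. For real numbers $\epsilon_A$, set $q_i=\sum_A\epsilon_Aq_{iA}$ and $n=\sum_A\epsilon_An_A$. Then
\begin{align}
\sum_{A,B}\epsilon_A\kappa_{AB}\epsilon_B&=\frac13\sup_{\bm\chi}\bigg\{2\sum_i\int\!\frac{d^3\pv}{(2\pi)^3E}\,f_iF_i\Big(q_i-\frac{nE}{h}\Big)\pv\cdot\bm\chi_i-\mathcal Q[\bm\chi]\bigg\},
\label{var}\\
\mathcal Q[\bm\chi]&=\frac18\sum_{ijkl}\int\! d\Phi\;|\mathcal M_{ij\to kl}|^2\,f_i(p_1)f_j(p_2)F_k(p_3)F_l(p_4)\,|\Delta\bm\chi|^2,
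\label{Q}
\end{align}
where
\begin{align}
d\Phi&=(2\pi)^4\delta^4(P_1+P_2-P_3-P_4)\prod_{r=1}^4\frac{d^3\pv_r}{(2\pi)^32E_r},\\
\Delta\bm\chi&=\bm\chi_i(\pv_1)+\bm\chi_j(\pv_2)-\bm\chi_k(\pv_3)-\bm\chi_l(\pv_4).
\end{align}
We assume $|\mathcal M_{ij\to kl}|=|\mathcal M_{kl\to ij}|$. The shear viscosity $\eta$ follows from Eq.~\eqref{var} on replacing $1/3$ by $1/(10T)$, and $(q_i-nE/h)\pv$ by the traceless tensor $p^{\langle a}p^{b\rangle}$.

If $|\Delta\bm\chi|^2$ is replaced by the sum of the four squares, $\mathcal Q$ becomes
\begin{equation}
\sum_i\int\!\frac{d^3\pv}{(2\pi)^3}\,f_iF_i\,2\Gamma_i\,|\bm\chi_i|^2,
\label{width}
\end{equation}
with $\Gamma_i$ the on-shell width due to binary collisions. The supremum then gives Eq.~\eqref{oneloop}. Thus the rungs of the ladder are the cross terms in $|\Delta\bm\chi|^2$. The supremum in Eq.~\eqref{var} is taken over all $\bm\chi$ for which \eqref{width} is finite. All results below are statements about this linearized problem.

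Binary reactions also conserve the total number of particles. We include it among the charges as $A=0$, with $q_{i0}=1$. Classical statistics is the limit in which the common fugacity $e^{\alpha_0}$ tends to zero. In full chemical equilibrium, $\alpha_0=0$, it is an approximation with corrections of order one.

\section{Exact diffusion matrix for massless particles}
\label{sec:exact}

Let $\Theta$ be the angle between $\pv_1$ and $\pv_3$ in the center of mass frame, and let $x=\cos^2(\Theta/2)$. We make the following assumptions.
\begin{enumerate}
\item[(i)] The particles are massless and obey classical statistics.
\item[(ii)] Each $|\mathcal M_{ij\to kl}|^2$ depends only on $x$ and is integrable on $[0,1]$.
\item[(iii)] Every species scatters, and the species cannot be split into two groups that do not interact with each other.
\end{enumerate}
Define $W_{ij,kl}(x)=z_iz_j|\mathcal M_{ij\to kl}|^2$. Charge conservation gives $z_iz_j=z_kz_l$ for each reaction, so
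\begin{equation}
W_{ij,kl}(x)=W_{ji,lk}(x)=W_{kl,ij}(x)=W_{ij,lk}(1-x).
\label{sym}
\end{equation}
We introduce a probability measure and an inner product,
\begin{equation}
d\rho=\frac{e^{-p/T}d^3\pv}{4\pi T^2p},\qquad \int\! d\rho\;p^k=(k+1)!\,T^k,\qquad(\chi,\psi)=\sum_i\int\! d\rho\;\chi_i\psi_i ,
\label{rho}
\end{equation}
with vector indices contracted. Let $\langle\cdots\rangle$ be the average at fixed $x$ over $d\rho(\pv_1)\,d\rho(\pv_2)$ and over the azimuth of the collision. Since the two-body phase space is $1/8\pi$,
\begin{equation}
\int\! d\Phi\;e^{-(p_1+p_2)/T}(\cdots)=\frac{T^4}{128\pi^5}\int_0^1\!dx\,\langle\cdots\rangle .
\end{equation}
Hence $\mathcal Q=T^4(\bm\chi,L\bm\chi)/256\pi^5$, where the bounded symmetric operator $L$ is defined by
\begin{equation}
(\chi,L\chi)=\frac14\sum_{ijkl}\int_0^1\!dx\;W_{ij,kl}\,\big\langle(\Delta\chi)^2\big\rangle .
\label{L}
\end{equation}
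For a massless classical gas $n_A/h=\bar q_A/4T$, with $\bar q_A=\sum_iz_iq_{iA}/\sum_iz_i$. Equation~\eqref{var} therefore becomes
\begin{equation}
\kappa_{AB}=\frac{64\pi}{3}\,(\mathbf S_A,L^{+}\mathbf S_B),\qquad
\mathbf S_{A,i}=z_i\Big(q_{iA}-\bar q_A\frac{p}{4T}\Big)\pv .
\label{kLS}
\end{equation}

We now diagonalize $L$. For $N=0,1,2,\dots$, let $\mathcal H_N$ be the space of dimension $(N+1)^2$ spanned by
\begin{equation}
p^{\ell}\,Y_{\ell m}(\hat\pv)\,L^{(2\ell+1)}_{N-\ell}(p/T),\qquad 0\le\ell\le N,\quad |m|\le\ell ,
\label{HN}
\end{equation}
where $L^{(a)}_n$ are Laguerre polynomials. These functions form a complete orthogonal set for $d\rho$. They are the eigenfunctions found in Ref.~\cite{DN} for a constant amplitude. We show in Appendix~\ref{app:spectrum} that they diagonalize the collision \emph{at each fixed angle}. For $\psi\in\mathcal H_N$, the averages at fixed $\pv_1$ are
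\begin{equation}
\langle\psi(\pv_3)\rangle_{\pv_1}=x^N\psi(\pv_1),\quad
\langle\psi(\pv_4)\rangle_{\pv_1}=(1-x)^N\psi(\pv_1),\quad
\langle\psi(\pv_2)\rangle_{\pv_1}=\delta_{N0}\,\psi(\pv_1).
\label{key}
\end{equation}
By Eq.~\eqref{sym}, $(L\chi)_i=\sum_{jkl}\int dx\,W_{ij,kl}\langle\Delta\chi\rangle_{\pv_1}$. It follows that $L$ acts on $\chi_i=a_i\psi$, with $\psi\in\mathcal H_N$, by multiplying the vector $a$ by the symmetric matrix $\Lambda_N+\delta_{N0}U$. Here
\begin{gather}
\Lambda_N=D-2R_N,\qquad (R_N)_{ik}=\sum_{jl}\int_0^1\!dx\;x^N\,W_{ij,kl},\label{Lambda}\\
U_{ij}=\sum_{kl}\int_0^1\!dx\;W_{ij,kl},\qquad D=\mathrm{diag}(D_i),\qquad D_i=\sum_jU_{ij}.\nonumber
\end{gather}
This gives the complete spectrum. The matrix $D$ contains the widths, $2\Gamma_i=T^2D_i/(128\pi^3z_ip)$. The one-loop approximation is the replacement $\Lambda_N\to D$.

For $N\ge1$, Eq.~\eqref{sym} also gives
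\begin{equation}
a\tp\Lambda_Na=\sum_{ijkl}\int_0^1\!dx\;W_{ij,kl}\Big[x^N(a_i-a_k)^2+\big(1-x^N-(1-x)^N\big)a_i^2\Big].
\label{pos}
\end{equation}
For $N\ge2$ the coefficient of $a_i^2$ is at least $2x(1-x)$, so the matrices $\Lambda_N$ have a common positive lower bound. For $N=1$ the form vanishes only if $a$ takes the same value on the four legs of every reaction. By (iii), the kernel of $\Lambda_1$ is then spanned by $\mathbf 1=(1,\dots,1)\tp$. This is the zero mode due to momentum conservation.

The source in Eq.~\eqref{kLS} has components in only two of the spaces $\mathcal H_N$:
\begin{equation}
\mathbf S_{A,i}=d_{A,i}\,\pv+\bar q_Az_i\Big(1-\frac{p}{4T}\Big)\pv,\qquad d_{A,i}=z_i(q_{iA}-\bar q_A).
\end{equation}
The function $\pv$ lies in $\mathcal H_1$ and has squared norm $6T^2$. Its coefficient $d_A$ is orthogonal to $\mathbf 1$. The function $(1-p/4T)\pv$ lies in $\mathcal H_2$ and has squared norm $3T^2/2$. With $z$ denoting the vector of fugacities, we arrive at our main result,
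\begin{equation}
\boxed{\;\kappa_{AB}=128\pi T^2\Big[d_A\tp\Lambda_1^{+}d_B+\frac14\,\bar q_A\bar q_B\;z\tp\Lambda_2^{-1}z\Big].\;}
\label{main}
\end{equation}
No truncation has been made. The interaction enters through two matrices whose size is the number of species, and the result does not depend on $\alpha_0$.

The shear source $p^{\langle a}p^{b\rangle}$ also lies in $\mathcal H_2$, with squared norm $80T^4$. Therefore
\begin{equation}
\eta=512\pi T^3\,z\tp\Lambda_2^{-1}z,\qquad
\kappa_{AB}=128\pi T^2\,d_A\tp\Lambda_1^{+}d_B+T\eta\,\frac{n_An_B}{h^2}.
\label{eta}
\end{equation}
As a check, take one species with $|\mathcal M|^2=\lambda^2$. Then $\Lambda_N=z^2\lambda^2(N-1)/(N+1)$, $\kappa=96\pi T^2/\lambda^2$ and $\eta=1536\pi T^3/\lambda^2$, in agreement with Ref.~\cite{DN}.

Equation~\eqref{eta} contains an exact law of Wiedemann--Franz type. Since $d_0=0$, a gradient of $\alpha_0$ alone drives the currents $\bm{\mathcal J}_A=-T\eta\,n_An_0\bm\nabla\alpha_0/h^2$, which are proportional to $n_A$. There is thus a frame in which all charge currents vanish. The energy flux in that frame is $T\eta\,n_0\bm\nabla\alpha_0/h$. At uniform pressure $n_0\bm\nabla\alpha_0=-h\bm\nabla T/T^2$. The thermal conductivity at vanishing charge currents is therefore
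\begin{equation}
\lambda_T=\eta/T
\label{WF}
\end{equation}
for all couplings, angular distributions and compositions. Reference~\cite{DJM} studies the related quantity $\kappa_T=(h/T\sum_A\mu_An_A)^2\sum_{A,B}\mu_A\kappa_{AB}\mu_B$. By Eq.~\eqref{eta} it satisfies $\kappa_T\ge\eta/T$, with equality exactly when all species have the same chemical potential.

We close this section with three extensions, which are derived in Appendix~\ref{app:ext}.

\medskip\noindent\textbf{Magnetic field.}
Let the species have electric charges $e_i$, not all zero, and apply a uniform field $\mathcal B\ne0$ along the third axis. We assume $|e_i\mathcal B|\ll T^2$, so that the field acts only through the Lorentz force. The ratio of the cyclotron frequency to the collision rate is arbitrary. Diffusion along the field is still given by Eq.~\eqref{main}. Across the field, in the Landau frame, $\mathcal J^1_A+i\mathcal J^2_A=-\sum_B\kappa^{\perp}_{AB}(\partial_1+i\partial_2)\alpha_B$ with
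\begin{equation}
\kappa^{\perp}_{AB}=128\pi T^2\bigg[b_A\tp\mathcal G_1b_B-\frac{(b_A\tp\mathcal G_1z)(z\tp\mathcal G_1b_B)}{z\tp\mathcal G_1z+\frac14z\tp\mathcal G_2z}\bigg].
\label{mag}
\end{equation}
Here $b_{A,i}=z_iq_{iA}$, $\mathcal G_N=(\Lambda_N+i\Omega)^{-1}$ and $\Omega=(128\pi^3\mathcal B/T^2)\,\mathrm{diag}(z_ie_i)$. The real and imaginary parts of $\kappa^\perp$ give the transverse and Hall diffusion matrices.

\medskip\noindent\textbf{Power-law cross sections.}
Replace (ii) by $|\mathcal M_{ij\to kl}|^2=(s/T^2)^\gamma\,m_{ij,kl}(x)$, where $s=(P_1+P_2)^2$, $m_{ij,kl}$ is integrable and $0\le\gamma<4$. This includes constant cross sections ($\gamma=1$) and four-fermion interactions ($\gamma=2$). Define the matrices \eqref{Lambda} with
\begin{equation}
W_{ij,kl}=Z_\gamma z_iz_jm_{ij,kl},\qquad Z_\gamma=4^\gamma\,\Gamma(\gamma+1)\Gamma(\gamma+2).
\end{equation}
Let $(a)_n$ be the rising factorial and $\nu_n=n!/(\gamma+2)_n$. For $n\ge0$ set
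\begin{align}
M_n&=\nu_n\Lambda_n+\nu_{n+1}\Lambda_{n+1}+\frac{2(\gamma+1)\nu_n}{n+\gamma+2}(\Lambda_{n+1}-\Lambda_n)-\frac{\gamma\,\delta_{n0}}{\gamma+2}\,U,\label{Mn}\\
\sigma_{A,n}&=\frac{6}{\gamma+2}\,\frac{(\gamma-1)_n\,b_A-(\gamma-2)_n\,\bar q_Az}{(\gamma+3)_n}.\label{sigma}
\end{align}
The diffusion matrix is then a convergent series of positive semidefinite matrices,
\begin{equation}
\kappa_{AB}=\frac{64\pi T^2}{3}\sum_{n=0}^\infty\tau_{A,n}\tp\,\Pi_n^{+}\,\tau_{B,n},
\label{power}
\end{equation}
where $\Pi_0=M_0$, $\tau_{A,0}=\sigma_{A,0}$ and
\begin{equation}
\Pi_n=M_n-\nu_n^2\,\Lambda_n\Pi_{n-1}^{+}\Lambda_n,\qquad
\tau_{A,n}=\sigma_{A,n}+\nu_n\Lambda_n\Pi_{n-1}^{+}\tau_{A,n-1}.
\label{rec}
\end{equation}
For $\gamma=0$ only the terms $n=0,1$ survive, and they give Eq.~\eqref{main}.

\medskip\noindent\textbf{Quantum statistics.}
Return to assumption (ii). Allow massless fermions with any $z_i$ and massless bosons with $z_i<1$. The weight $w=F_i(p_1)F_j(p_2)F_k(p_3)F_l(p_4)$ then lies between two positive constants $w_-$ and $w_+$. Put $\bar w=(w_++w_-)/2$. On functions of a collision, define $[u,v]=\frac14\sum_{ijkl}\int dx\,W_{ij,kl}\langle uv\rangle$, so that $L=\Delta^\dagger\Delta$. Then
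\begin{equation}
\kappa_{AB}=\frac{64\pi}{3\bar w}\sum_{n=0}^\infty\Big[\mathbf j_A,\big\{\mathcal P\,(1-w/\bar w)\big\}^n\,\mathbf j_B\Big],
\label{quantum}
\end{equation}
where $\mathcal P=\Delta L^{+}\Delta^\dagger$, $\mathbf j_A=\Delta L^{+}\mathbf S^F_A$ and $\mathbf S^F_{A,i}=z_iF_i^2(q_{iA}-n_Ap/h)\pv$. The only inverse that appears is the classical one, which equals $\Lambda_N^+$ on $\mathcal H_N$ for $N\ge1$. After $K$ terms, the relative error in $\sum\epsilon_A\kappa_{AB}\epsilon_B$ is at most $[(w_+-w_-)/(w_++w_-)]^K$. In particular, Eq.~\eqref{main} is the limit of the quantum result as $e^{\alpha_0}\to0$, with an error of order $e^{\alpha_0}$.

\section{Cross-diffusion in a toy model: two charged scalars}
\label{sec:toy}

The model of Ref.~\cite{DJM} has two complex fields $\phi$ and $\xi$, with interaction
\begin{equation}
V=\frac{\lambda_\phi}{4}(\phi^\dagger\phi)^2+\frac{\lambda_\xi}{4}(\xi^\dagger\xi)^2+\frac g2\,\phi^\dagger\phi\,\xi^\dagger\xi,\qquad g\neq0 .
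\end{equation}
We use the two $U(1)$ charges $a=\phi,\xi$. Any other basis follows from $\kappa_{AB}=\sum_{a,b}q_{aA}q_{bB}\kappa_{ab}$. The squared amplitude is $\lambda_a^2$ for reactions among the quanta of one field. It is $G\equiv g^2/4$ for $\phi\xi\to\phi\xi$, for $\phi\bar\phi\leftrightarrow\xi\bar\xi$, and for the reactions related to these by charge conjugation of either field.

We begin with the massless classical limit, where the common fugacity can be scaled out. The species $\phi,\bar\phi,\xi,\bar\xi$ then have $z_i=e^{\pm\alpha_\phi},e^{\pm\alpha_\xi}$. Write $c_a=\cosh\alpha_a$, $s_a=\sinh\alpha_a$ and $C=c_\phi+c_\xi$, so that $\bar q_a=s_a/C$. The amplitudes are constant, so $R_N=R/(N+1)$ with $R\equiv R_0$. For $i\in\{\phi,\bar\phi\}$ and $k\in\{\xi,\bar\xi\}$,
\begin{gather}
R_{\phi\bar\phi}=\lambda_\phi^2,\qquad R_{ik}=G(1+z_iz_k),\qquad R_{ii}=2z_i(\lambda_\phi^2c_\phi+Gc_\xi),\nonumber\\
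D_i=\lambda_\phi^2(z_i^2+2)+2G(2z_ic_\xi+1).
\label{Rtoy}
\end{gather}
The remaining entries follow by symmetry and by $\phi\leftrightarrow\xi$. The viscosity is $\eta=512\pi T^3z\tp(D-\frac23R)^{-1}z$. We invert $\Lambda_1=D-R$ in Appendix~\ref{app:toy} and find
\begin{align}
\kappa_{\phi\phi}&=128\pi T^2\bigg[\frac1{K_\phi}+\frac{s_\phi^2c_\xi}{Gc_\phi C^2}-\frac{s_\phi^2r_\phi^2}{\Xi}\bigg]+\frac{s_\phi^2\,\eta}{16TC^2},\label{kpp}\\
\kappa_{\phi\xi}&=128\pi T^2s_\phi s_\xi\bigg[\frac{r_\phi r_\xi}{\Xi}-\frac{1}{GC^2}\bigg]+\frac{s_\phi s_\xi\,\eta}{16TC^2},\label{kpx}
\end{align}
with $\kappa_{\xi\xi}$ given by $\phi\leftrightarrow\xi$. Here
\begin{equation}
K_a=\lambda_a^2c_a^2+Gc_aC,\qquad r_a=\frac{\lambda_a^2c_a}{GCK_a},\qquad
\Xi=\frac{1+c_\phi c_\xi}{Gc_\phi c_\xi}+\frac{s_\phi^2}{K_\phi}+\frac{s_\xi^2}{K_\xi}.
\label{Kr}
\end{equation}

At zero density these expressions reduce to
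\begin{equation}
\kappa_{ab}=\delta_{ab}\,\frac{256\pi T^2}{2\lambda_a^2+g^2}=\frac32\,\kappa^{\rm 1\,loop}_{ab}.
\label{zero}
\end{equation}
The cross-diffusion coefficient is affected more strongly. For $\lambda_\phi=\lambda_\xi=\lambda$, to second order in the chemical potentials,
\begin{align}
\kappa_{\phi\xi}&=-64\pi\,\mu_\phi\mu_\xi\,\frac{4\lambda^4+6\lambda^2g^2+g^4}{g^2(2\lambda^2+g^2)^2},\label{cross}\\
\kappa^{\rm 1\,loop}_{\phi\xi}&=-64\pi\,\mu_\phi\mu_\xi\,\frac{17}{9(2\lambda^2+g^2)}.\label{cross1}
\end{align}
Their ratio is $9/17$ at $\lambda=0$ and $33/17$ at the $O(4)$ symmetric point $\lambda=g$. It grows as $18\lambda^2/17g^2$ for $g\ll\lambda$. A common rescaling of the relaxation times which corrects Eq.~\eqref{zero} therefore does not correct the cross-diffusion.

The growth at small $g$ has the same origin as spin drag in an electron gas~\cite{DV}. Self-interactions contribute to the widths, but they cannot relax the relative motion of the two gases. This argument needs neither the massless nor the classical limit. Take Bose statistics and fixed quasiparticle masses $m_a>|\mu_a|$. In Eq.~\eqref{var} choose $\bm\chi=t\,\pv$ for $\phi,\bar\phi$ and $\bm\chi=0$ for $\xi,\bar\xi$. Self-interactions have $\Delta\bm\chi=0$. Hence $\mathcal Q=t^2g^2\mathcal I$, where $\mathcal I$ is finite, positive and independent of the couplings. Integration by parts gives
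\begin{equation}
\int\!\frac{d^3\pv}{(2\pi)^3}f_iF_i\frac{p^2}{E}=3Tn_i,\qquad\int\!\frac{d^3\pv}{(2\pi)^3}f_iF_i\,p^2=3Th_i ,
\label{thermo}
\end{equation}
where $n_i$ and $h_i$ are the density and enthalpy of species $i$. Maximizing over $t$, we obtain the matrix inequality
\begin{equation}
\kappa\;\ge\;\frac{3T^2}{g^2\,\mathcal I}\,vv\tp,\qquad v=\frac1h\begin{pmatrix}n_\phi h_\xi\\-n_\xi h_\phi\end{pmatrix}.
\label{drag}
\end{equation}
In this formula $n_a$ is the net charge density of field $a$, and $h_a$ is the enthalpy of its particles and antiparticles together.

In contrast, Eq.~\eqref{oneloop} stays bounded as $g\to0$ at fixed $\lambda_a\neq0$. Indeed, scattering on the same species alone gives
\begin{equation}
2\Gamma_iE\ge\frac{\lambda_a^2}{32\pi F_i}\int\!\frac{d^3\pv_2}{(2\pi)^32E_2}\,f_i(p_2)\sqrt{1-4m_a^2/s}.
\end{equation}
The right-hand side is continuous and positive, with a positive limit as $p\to\infty$. Thus, whenever $\mu_a\ne0$, the ratio $\kappa_{aa}/\kappa_{aa}^{\rm 1\,loop}$ diverges at least as fast as $1/g^2$. This holds for the massive Bose gas considered in Ref.~\cite{DJM}.

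Finally, the dependence on the couplings in Eq.~\eqref{zero} is exact for massless bosons too. We show in Appendix~\ref{app:toy} that, at zero density and common fugacity $z_0=e^{\alpha_0}\le1$,
\begin{equation}
\kappa_{ab}=\delta_{ab}\,\frac{256\pi T^2}{2\lambda_a^2+g^2}\,\Psi(z_0),\qquad\Psi(z_0)=1-\frac{z_0}{3}+O(z_0^2),
\label{bose}
\end{equation}
where $\Psi$ does not depend on the couplings. The problem at $z_0=1$ thereby reduces to that of a single charged field, which was treated numerically in Ref.~\cite{DS}.

\section{Summary and outlook}
\label{sec:summary}

We have solved the ladder equation for the diffusion matrix of a massless classical mixture with scale invariant binary reactions. The collision operator splits into the finite matrices $\Lambda_N$, and only $\Lambda_1$ and $\Lambda_2$ enter the diffusion matrix \eqref{main}. The solution also gives the relation \eqref{WF} and the transverse and Hall matrices \eqref{mag}. It leads to the convergent series \eqref{power} and \eqref{quantum} for power-law cross sections and for quantum statistics. For two charged scalars, Eqs.~\eqref{kpp} and \eqref{kpx} replace the one-loop expressions of Ref.~\cite{DJM} in the massless classical limit.

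The closed forms are restricted to that limit. For massive particles we have obtained only the bound \eqref{drag}. The series \eqref{quantum} does not cover massless bosons at $z_i=1$, where the weight $w$ is unbounded. Gauge theories at full leading order also lie outside our assumptions, because screening and collinear splitting are needed there.

The exact results can be used to test numerical solvers with many species and inelastic channels. It would also be of interest to apply Eq.~\eqref{power} with $\gamma=2$ to the contact interactions of the three flavor Nambu--Jona-Lasinio model, and to use the matrices $\Lambda_N$ for the second order transport coefficients.

\appendix

\section{Spectrum of the collision operator}
\label{app:spectrum}

Here we prove Eq.~\eqref{key}. The center of mass parametrization of a massless collision can be written as
\begin{equation}
P_3=xP_1+(1-x)P_2+\sqrt{x(1-x)s}\;e,\qquad P_4=P_1+P_2-P_3 .
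\label{kin}
\end{equation}
The unit spacelike vector $e$ is orthogonal to $P_1$ and $P_2$, and its azimuth is uniformly distributed. Let $\zeta$ be any real four-vector. Its component orthogonal to $P_1$ and $P_2$ has squared length $4(\zeta\cdot P_1)(\zeta\cdot P_2)/s-\zeta^2$. Hence
\begin{align}
\zeta\cdot P_3&=x\,\zeta\cdot P_1+(1-x)\,\zeta\cdot P_2+\sqrt{x(1-x)\,\mathcal R}\,\cos\omega,\label{zeta}\\
\mathcal R&=4(\zeta\cdot P_1)(\zeta\cdot P_2)-2\zeta^2\,P_1\cdot P_2,\nonumber
\end{align}
with $\omega$ uniformly distributed.

Only even powers of $\cos\omega$ survive the average over $\omega$, and $\mathcal R$ is bilinear in $P_1$ and $P_2$. The average of $(\zeta\cdot P_3)^N$ over $\omega$ is therefore a homogeneous polynomial of degree $N$ in $(P_1,P_2)$. Its only term without $P_2$ is $x^N(\zeta\cdot P_1)^N$. After integration over $d\rho(\pv_2)$, all other terms are polynomials in $P_1$ of degree less than $N$.

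Let $V_N$ be the space of polynomials in $P$ of degree at most $N$, restricted to the light cone. Define $(\mathcal K_x\psi)(\pv_1)=\langle\psi(\pv_3)\rangle_{\pv_1}$. The powers $(\zeta\cdot P)^N$ span the homogeneous polynomials of degree $N$, so we have shown that
\begin{equation}
(\mathcal K_x-x^N)\,V_N\subset V_{N-1}.
\label{tri}
\end{equation}
The space $V_N$ is spanned by $p^{\ell+k}Y_{\ell m}$ with $\ell+k\le N$. Thus $\mathcal H_N$ is the orthogonal complement of $V_{N-1}$ in $V_N$.

The measure $d\Phi\,e^{-(p_1+p_2)/T}$ and the variable $x$ are invariant under $(P_1,P_2)\leftrightarrow(P_3,P_4)$. Consequently $\pv_3$ has distribution $d\rho$, and $\mathcal K_x$ is a symmetric contraction on $L^2(d\rho)$. Take $\psi\in\mathcal H_N$. Since $\mathcal K_x$ is symmetric and preserves $V_{N-1}$, the function $(\mathcal K_x-x^N)\psi$ is orthogonal to $V_{N-1}$. By Eq.~\eqref{tri} it also belongs to $V_{N-1}$, so it vanishes. This is the first identity in Eq.~\eqref{key}. The second follows from $x\to1-x$, $e\to-e$. The third holds because $\mathcal H_N$ is orthogonal to the constants for $N\ge1$.

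\section{Extensions of the exact solution}
\label{app:ext}

\subsection{Magnetic field}

Write the distribution as $f_i(1+\chi_i)$. The linearized collision term in $P^\mu\partial_\mu f_i$ is $-(T^2/128\pi^3)e^{-p/T}(L\chi)_i$. The Lorentz force adds $-f_ie_i\mathcal B\,\partial_\varphi\chi_i$ to the streaming term, where $\varphi$ is the azimuth of $\pv$. In the vector channel the first order equation is
\begin{equation}
(L-\Omega\,\partial_\varphi)\chi=-\frac{128\pi^3}{T^2}\,\pv\cdot\Big[\sum_Bb_B\bm\nabla\alpha_B-z\,\frac{p}{4T}\,\mathbf Y\Big].
\label{mageq}
\end{equation}
The vector $\mathbf Y$ collects the temperature gradient and the acceleration of the fluid. It is fixed by solving Eq.~\eqref{mageq} together with the Landau condition $(z\,p\,\pv,\chi)=0$. For gradients along the field the term with $\partial_\varphi$ drops out.

For a transverse gradient of one $\alpha_B$, put $\partial_+=\partial_1+i\partial_2$, $p_-=p^1-ip^2$ and $Y^1+iY^2=y\,\partial_+\alpha_B$. We look for a solution
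\begin{equation}
\chi=-\frac{128\pi^3}{T^2}\,\mathrm{Re}\Big\{\Big[a+a'\Big(1-\frac p{4T}\Big)\Big]p_-\,\partial_+\alpha_B\Big\}.
\end{equation}
Since $\partial_\varphi p_-=-ip_-$, Eq.~\eqref{mageq} gives $a=\mathcal G_1(b_B-yz)$ and $a'=y\,\mathcal G_2z$. By Eq.~\eqref{rho}, the Landau condition is $4z\tp a=z\tp a'$, so
\begin{equation}
y=\frac{z\tp\mathcal G_1b_B}{z\tp\mathcal G_1z+\frac14z\tp\mathcal G_2z}.
\end{equation}
The current is $\bm{\mathcal J}_A=(T^2/2\pi^2)(b_A\pv,\chi)$. This gives $\mathcal J_A^1+i\mathcal J_A^2=-128\pi T^2\,b_A\tp a\;\partial_+\alpha_B$, which is Eq.~\eqref{mag}.

All the inverses exist. If $(\Lambda_N+i\Omega)a=0$, the real part of $a^\dagger(\Lambda_N+i\Omega)a$ shows that $\Lambda_Na=0$. For $N=2$ this forces $a=0$. For $N=1$ it gives $a\propto\mathbf 1$ and $\Omega a=0$, so again $a=0$. Also $\mathrm{Re}\,z\tp\mathcal G_Nz=(\mathcal G_Nz)^\dagger\Lambda_N(\mathcal G_Nz)$, so the denominator of $y$ has positive real part.

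\subsection{Power-law cross sections}

Set $T=1$ and write $s=4p_1p_2u$, with $u=(1-\hat\pv_1\cdot\hat\pv_2)/2$ uniform on $[0,1]$. Then $\langle s^\gamma\rangle=Z_\gamma$. The collision form is Eq.~\eqref{L} with the average $\langle\cdots\rangle_\gamma=\langle s^\gamma\cdots\rangle/Z_\gamma$. Under this average $p_1$, $p_2$ and $u$ are independent. The energies have density proportional to $p^{\gamma+1}e^{-p}$, and $\langle\hat\pv_1\cdot\hat\pv_2\rangle_\gamma=-\gamma/(\gamma+2)$.

The orthogonal polynomials for the energy are $\ell_n^\gamma(p)={}_1F_1(-n;\gamma+2;p)$, with squared norm $\nu_n$. For $\zeta=(1,\mathbf 0)$, Eq.~\eqref{zeta} has $\mathcal R=4p_1p_2(1-u)$. The argument of Appendix~\ref{app:spectrum}, applied to polynomials in the energy, gives
\begin{equation}
\big\langle\ell^\gamma_m(p_1)\,\ell^\gamma_n(p_3)\big\rangle_\gamma=\delta_{mn}\,\nu_n\,x^n .
\label{scalar}
\end{equation}
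For constant cross sections, these isotropic modes appear in Ref.~\cite{Bazow}.

By rotational invariance we may take $\bm\chi_i=g_i(p)\hat\pv$. Equation~\eqref{kin} gives $\hat\pv_1\cdot\hat\pv_3=1-(1-x)s/(2p_1p_3)$. Using $Z_{\gamma+1}/Z_\gamma=4(\gamma+1)(\gamma+2)$, we find
\begin{align}
\big\langle\bm\chi_i(\pv_1)\cdot\bm\chi_k(\pv_3)\big\rangle_\gamma={}&\big\langle g_i(p_1)g_k(p_3)\big\rangle_\gamma\nonumber\\
&-2(\gamma+1)(\gamma+2)(1-x)\Big\langle\frac{g_i(p_1)}{p_1}\frac{g_k(p_3)}{p_3}\Big\rangle_{\gamma+1}.
\end{align}
The identity $\ell^\gamma_n-\ell^\gamma_{n+1}=p\,\ell_n^{\gamma+1}/(\gamma+2)$ allows us to use Eq.~\eqref{scalar} in both terms. Let $g=\sum_ny_n(\ell_n^\gamma-\ell^\gamma_{n+1})$ be a finite sum, with vectors $y_n$ in species space and $y_{-1}=0$. Then
\begin{align}
(\bm\chi,L\bm\chi)={}&\sum_{n\ge0}\nu_n\Big[(y_n-y_{n-1})\tp\Lambda_n(y_n-y_{n-1})+\frac{2(\gamma+1)}{n+\gamma+2}\,y_n\tp(\Lambda_{n+1}-\Lambda_n)y_n\Big]\nonumber\\
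&-\frac{\gamma}{\gamma+2}\,y_0\tp Uy_0 .
\end{align}
This form is block tridiagonal. Its diagonal blocks are $M_n$, and the block joining $n-1$ and $n$ is $-\nu_n\Lambda_n$. The Chu--Vandermonde sum gives
\begin{equation}
\int_0^\infty\! dp\;p^{k-1}e^{-p}\,\ell_n^{\gamma+1}(p)=\Gamma(k)\,\frac{(\gamma+3-k)_n}{(\gamma+3)_n}.
\end{equation}
With $k=4,5$ this yields $(\mathbf S_A,\bm\chi)=\sum_n\sigma_{A,n}\tp y_n$.

The form vanishes only if $\Delta\bm\chi=0$ almost everywhere, a condition independent of $\gamma$. By Sec.~\ref{sec:exact}, its only null direction is $y_0\propto\mathbf 1$ with all other $y_n=0$. Both $\sigma_{A,0}$ and the range of $\Lambda_1$ are orthogonal to $\mathbf 1$. We may therefore maximize $2(\mathbf S,\bm\chi)-(\bm\chi,L\bm\chi)$ over $y_0,y_1,\dots,y_K$ in turn, by completing squares. This produces the recursion \eqref{rec}, with $\Pi_n$ positive definite for $n\ge1$. The maximum is the sum in Eq.~\eqref{power} up to $n=K$.

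It remains to show that these maxima tend to the full supremum. Polynomials vanishing at $p=0$ are dense in $L^2(p^{\gamma+1}e^{-p}dp)$, because polynomials are dense in $L^2(p^{\gamma+3}e^{-p}dp)$. The collision form is continuous on the former space by the Cauchy--Schwarz inequality. So is the source term, since $\int dp\,p^{3-\gamma}(1+p)^2e^{-p}$ is finite for $\gamma<4$. This proves Eq.~\eqref{power}.

\subsection{Quantum statistics}

We use the expansion about a reference medium, familiar from the theory of composites~\cite{Milton}. With quantum statistics, Eq.~\eqref{kLS} holds with $L$ replaced by $\Delta^\dagger w\Delta$ and $\mathbf S_A$ by $\mathbf S_A^F$. The new source is square integrable, and it is orthogonal to the momentum zero mode by Eq.~\eqref{thermo}.

Equation~\eqref{pos} shows that $L^+$ is bounded. Hence $\Delta$ has closed range, $\mathcal P$ is the orthogonal projector on that range, and $\mathbf S^F_A=\Delta^\dagger\mathbf j_A$. The equation $\Delta^\dagger w\Delta\bm\chi=\mathbf S^F_B$ is then equivalent to $\mathcal Pw\,\Delta\bm\chi=\mathbf j_B$. On the range of $\mathcal P$ we have $\mathcal Pw=\bar w(1-\mathcal X)$, where $\mathcal X=\mathcal P(1-w/\bar w)\mathcal P$. Therefore
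\begin{equation}
\kappa_{AB}=\frac{64\pi}{3\bar w}\big[\mathbf j_A,(1-\mathcal X)^{-1}\mathbf j_B\big],\qquad\|\mathcal X\|\le\frac{w_+-w_-}{w_++w_-}<1 .
\end{equation}
The geometric series gives Eq.~\eqref{quantum}. The remainder after $K$ terms is $\mathcal X^K(1-\mathcal X)^{-1}$. Since $\mathcal X$ is symmetric, the stated error bound follows from the spectral theorem.

\section{Calculations for the scalar model}
\label{app:toy}

\subsection{Classical statistics}

Since $D_i=\sum_kR_{ik}$, we have $a\tp\Lambda_1a=\sum_{i<k}R_{ik}(a_i-a_k)^2$. We parametrize the particle (upper sign) and antiparticle (lower sign) components of $a$ as
\begin{equation}
a_{\phi,\bar\phi}=t_\phi+(\pm c_\phi-s_\phi)X,\qquad a_{\xi,\bar\xi}=t_\xi+(\pm c_\xi-s_\xi)Y,\qquad t=t_\phi-t_\xi .
\end{equation}
Thus $t_a$ is the mean over the two species of field $a$, weighted by fugacity. Equation~\eqref{Rtoy} gives
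\begin{gather}
\tfrac14\,a\tp\Lambda_1a=K_\phi X^2+K_\xi Y^2+Gc_\phi c_\xi\,t^2+G\,(t-s_\phi X+s_\xi Y)^2,\\
\tfrac12\,d_\phi\tp a=X+\frac{s_\phi c_\xi}{C}\,t,\qquad\tfrac12\,d_\xi\tp a=Y-\frac{s_\xi c_\phi}{C}\,t .
\end{gather}
In the variables $(X,Y,t)$ the quadratic form has the matrix $\mathsf K+G\,kk\tp$, with $\mathsf K=\mathrm{diag}(K_\phi,K_\xi,Gc_\phi c_\xi)$ and $k=(-s_\phi,s_\xi,1)\tp$. The linear forms correspond to $\hat d_\phi=(1,0,s_\phi c_\xi/C)\tp$ and $\hat d_\xi=(0,1,-s_\xi c_\phi/C)\tp$. By the Sherman--Morrison formula,
\begin{equation}
d_a\tp\Lambda_1^+d_b=\hat d_a\tp\mathsf K^{-1}\hat d_b-\frac{(\hat d_a\tp\mathsf K^{-1}k)(\hat d_b\tp\mathsf K^{-1}k)}{G^{-1}+k\tp\mathsf K^{-1}k}.
\end{equation}
The denominator equals $\Xi$. Moreover $\hat d_\phi\tp\mathsf K^{-1}k=s_\phi r_\phi$ and $\hat d_\xi\tp\mathsf K^{-1}k=-s_\xi r_\xi$. Substitution in Eq.~\eqref{eta} gives Eqs.~\eqref{kpp} and \eqref{kpx}.

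For equal self-couplings and zero density, put $K=\lambda^2+2G$. Then $C=2$, $r_a=\lambda^2/(2GK)$, $\Xi=2/G$ and $\Lambda_2\mathbf 1=K\mathbf 1$. To second order in the $\alpha_a$,
\begin{equation}
\kappa_{\phi\xi}=128\pi T^2\alpha_\phi\alpha_\xi\Big[\frac{\lambda^4}{8GK^2}-\frac1{4G}+\frac1{4K}\Big],
\end{equation}
which is Eq.~\eqref{cross}. The one-loop matrix is
\begin{equation}
\kappa_{ab}^{\rm 1\,loop}=128\pi T^2\sum_i\frac{z_i^2}{D_i}\Big[(q_{ia}-\bar q_a)(q_{ib}-\bar q_b)+\frac14\bar q_a\bar q_b\Big].
\end{equation}
At zero density $D_i=3(\lambda_a^2+2G)$, which gives the factor in Eq.~\eqref{zero}. For equal self-couplings, $z_i^2/D_i\simeq(1\pm\frac43\alpha_a)/3K$ and $\bar q_a\simeq\alpha_a/2$. The off-diagonal sum is then $(-\frac89+\frac5{12})\alpha_\phi\alpha_\xi/K$, which gives Eq.~\eqref{cross1}.

\subsection{Bose statistics at zero density}

Charge conjugation of $\phi$ alone is a symmetry, so $\kappa_{\phi\xi}=0$. For $\kappa_{\phi\phi}$ the same symmetry lets us take $\bm\chi_\phi=-\bm\chi_{\bar\phi}=\bm\psi$ and $\bm\chi_\xi=\bm\chi_{\bar\xi}=0$. Define
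\begin{equation}
I_r=\int_0^1\!dx\,\big\langle w\;\bm\psi(\pv_1)\cdot\bm\psi(\pv_r)\big\rangle .
\end{equation}
The weight $w$ is the same for all reactions, and $I_3=I_4$. The ordered sets $(i,j,k,l)$ contribute as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
reaction&number of sets&$|\mathcal M|^2$&$\int dx\,\langle w|\Delta\bm\chi|^2\rangle$\\
\hline
$\phi\phi\to\phi\phi$ and its conjugate&2&$\lambda_\phi^2$&$4I_1+4I_2-8I_3$\\
$\phi\bar\phi\to\phi\bar\phi$&4&$\lambda_\phi^2$&$4I_1-4I_2$\\
$\phi\xi\to\phi\xi$ and its conjugates&16&$G$&$2I_1-2I_3$\\
$\phi\bar\phi\leftrightarrow\xi\bar\xi$&8&$G$&$2I_1-2I_2$\\
\hline
\end{tabular}
\end{center}
The total is $8(\lambda_\phi^2+2G)(3I_1-I_2-2I_3)$. The couplings factor out of $\mathcal Q$, which proves the first part of Eq.~\eqref{bose}.

By Appendix~\ref{app:ext}, the maximizing $\bm\psi$ is proportional to $\pv$ up to a relative correction of order $z_0$. The functional is stationary at its maximum. The trial function $\bm\psi\propto\pv$ therefore gives $\Psi$ with an error of order $z_0^2$. For $\bm\psi=\pv$, momentum conservation gives $I_1+I_2=2I_3$. Hence
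\begin{equation}
3I_1-I_2-2I_3=\int_0^1\!dx\,\big\langle w\,|\pv_1-\pv_2|^2\big\rangle .
\end{equation}
Set $T=1$ and expand $w=1+z_0\sum_re^{-p_r}+O(z_0^2)$. By the symmetry between initial and final states, the last integral is
\begin{equation}
12+2z_0\int_0^1\!dx\,\big\langle e^{-p_1}\big(|\pv_1-\pv_2|^2+|\pv_3-\pv_4|^2\big)\big\rangle+O(z_0^2).
\end{equation}
By Eqs.~\eqref{kin} and \eqref{zeta}, the average of $|\pv_3-\pv_4|^2$ over $x$ and the azimuth is
\begin{equation}
\tfrac13|\pv_1-\pv_2|^2+2p_1p_2-\tfrac23\,\pv_1\cdot\pv_2 .
\end{equation}
With $\int d\rho\,e^{-p}p^k=(k+1)!/2^{k+2}$, the two terms in the average equal $15/8$ and $13/8$. Thus $\mathcal Q$ is proportional to $12+7z_0+O(z_0^2)$. The source term is proportional to $\int d\rho\,F^2p^2=6(1+z_0/8)+O(z_0^2)$. We conclude that
\begin{equation}
\Psi(z_0)=\frac{(1+z_0/8)^2}{1+7z_0/12}+O(z_0^2)=1-\frac{z_0}3+O(z_0^2).
\end{equation}

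\end{document}
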